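\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Hypoellipticity is not a geometric property]{Hypoellipticity of infinitely degenerate operators is not a geometric property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedi\u{\i} showed that $\partial_x^2+f(x)^2\partial_y^2$ is hypoelliptic however rapidly the smooth function $f$ vanishes at an isolated zero. It has since remained unclear whether the geometry of a smooth nonnegative matrix $A$, that is, its comparability class, decides the hypoellipticity of $\nabla^{\tr}A\nabla$.

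We prove that in dimensions $n\geq3$ it does not. We construct a hypoelliptic sum of squares of smooth real vector fields,
\[
L=\partial_x^2+\left(\partial_y+a(x,y)\partial_t\right)^2+f(x)^2\partial_t^2,
\]
elliptic off a plane, such that $L-V$ is not hypoelliptic for a generic small smooth real potential $V(x,y)$, although all of its weak solutions are continuous. Multiplying the vector fields by a suitable smooth function close to $1$ also destroys hypoellipticity. In the positive direction, when $A$ has no zeros, hypoellipticity is equivalent in every dimension to H\"older continuity of weak solutions with a fixed exponent, and in the plane to the absence of characteristic arcs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fedi\u{\i}'s theorem \cite{Fe} of 1971 says that $\partial_x^2+f(x)^2\partial_y^2$ is \emph{hypoelliptic} whenever $f$ is smooth and positive away from the origin. Thus H\"ormander's bracket condition \cite{Ho} is far from necessary, and one is led to ask which operators
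\[
L_A\equiv\nabla^{\tr}A(x)\nabla,\qquad x\in\Omega\subset\R^n,
\]
with a smooth nonnegative matrix $A$ are hypoelliptic. For the stronger property of subellipticity, Fefferman and Phong \cite{FePh} gave a complete answer in terms of the control balls of $A$. In the infinitely degenerate regime, Kusuoka and Stroock \cite{KuStr} proved that
\begin{equation}\label{KS}
\partial_x^2+\partial_y^2+f(x)^2\partial_t^2,
\end{equation}
with $f$ even and increasing for $x>0$, is hypoelliptic exactly when $x\ln f(x)\to0$ as $x\to0$. General sufficient conditions were found by Morimoto \cite{Mor}, Bell and Mohammed \cite{BeMo}, Kohn \cite{Koh}, Christ \cite{Chr}, and Korobenko and Sawyer \cite{KoSa2}. Christ explored in \cite{Chr2} how far hypoellipticity is governed by a metric in phase space, and in \cite{Chr} he expressed doubt that a satisfactory characterization could be found.

A parallel theory for measurable coefficients was developed by Korobenko, Rios, Sawyer and Shen \cite{KoRiSaSh} and, through a trace method in the plane, by Korobenko and Sawyer \cite{KoSa}. There the matrix is known only up to comparability of quadratic forms, which is what we mean by its \emph{geometry}, and continuity of weak solutions stands in for hypoellipticity. This raises two basic questions about smooth operators. Does the geometry determine hypoellipticity? And does continuity of weak solutions imply it?

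The purpose of this paper is to answer both questions. Table \ref{summary} displays the answers.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $n=2$ & $n=3$\\ \hline
Hypoellipticity of $L_A$ depends only on the geometry of $A$ & yes & no\\ \hline
Hypoellipticity of $L_A$ persists when a smooth potential is added & yes & no\\ \hline
Continuity of weak solutions implies hypoellipticity & yes & no\\ \hline
H\"older continuity of a fixed order implies hypoellipticity & yes & yes\\ \hline
\end{tabular}
\caption{Summary for smooth nonnegative matrices $A$ without zeros}\label{summary}
\end{table}

In more detail, we obtain the following.

\begin{enumerate}
\item (\textbf{weak solution criterion}) In all dimensions, hypoellipticity is equivalent to H\"older continuity, of one fixed order, of the weak solutions of the homogeneous equation.
\item (\textbf{the plane}) For $n=2$, hypoellipticity depends only on the kernels of the matrices $A(x)$.
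\item (\textbf{change of potential}) For $n\geq3$ there is $A$ such that $L_A$ is hypoelliptic and $L_A-1$ is not.
\item (\textbf{change of matrix}) For $n\geq3$ there are $A$ and smooth functions $h$ arbitrarily close to $1$ such that $L_A$ is hypoelliptic and $L_{hA}$ is not.
\end{enumerate}

The principal results are (3) and (4), which come from the Instability Theorem \ref{instability}. By (4), no condition that is unchanged when $A$ is replaced by a comparable matrix can characterize hypoellipticity. This rules out a characterization by the size of the control balls, as in \cite{FePh}, or by the module generated by the vector fields in a sum of squares. By (3), no condition that also covers zero order perturbations, as those of \cite{Mor} and \cite{Chr} do, can be necessary. Sensitivity to lower order terms is familiar for complex coefficients, for global regularity on tori, and at points where $A$ vanishes. We know of no earlier example for the local regularity of $L_A$ with $A$ real and nowhere zero. Statement (2) is close in spirit to the planar results of Fedi\u{\i} and Suzuki \cite{Su}, and its role here is to show that dimension three is the lowest possible.

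Our example differs from (\ref{KS}) by an off-diagonal term, and the Fourier transform in $t$ turns it into a family of magnetic Schr\"odinger operators in the plane. It is hypoelliptic if their Green functions decay off the diagonal faster than every power of the frequency. We make $f$ extremely small in a sequence of thin channels, and obstruct each channel in two ways.

First, a lattice of tiny solenoids stops all frequencies except those near the nonzero multiples of a single number $\lambda$. This use of the Aharonov--Bohm effect is borrowed from the work of Christ and Fu \cite{ChFu} on the $\bar\partial$-Neumann problem. Second, patches of constant magnetic field stop the remaining frequencies. They do so by cancellation, at a rate far beyond what the quadratic form accounts for. This is a version of Gaussian decay in a constant field, whose reliance on analyticity or symmetry was studied by Erd\H{o}s \cite{Er}; see also Nakamura \cite{Na}. A chain of very weak scatterers spoils the cancellation, an effect known in the physics of hopping conduction from the work of Shklovskii. The parameters can be chosen so that the chain is small in $C^\infty$ and yet carries the frequency $\lambda$ along the whole channel with a loss of only $\lambda^{-o(1)}$.

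After the preliminaries and the precise statements, Section \ref{sec2} proves (1) and (2), and Section \ref{sec3}, which can be read independently, proves (3) and (4).

\subsection{Preliminaries}

Throughout, $A$ is a smooth, real, symmetric, nonnegative matrix function, and $V$ is a smooth real function. We write $\widetilde A\approx A$ if the two quadratic forms are comparable, uniformly on compact sets. An operator $P$ is hypoelliptic in $\Omega$ if, on every open subset of $\Omega$, each distribution $u$ with $Pu$ smooth is itself smooth.

If $A(x_0)=0$, then also $\nabla A(x_0)=0$ by nonnegativity, so that $L_A\delta_{x_0}=0$. Hence the absence of zeros, which we assume below, is necessary for $L_A$ to be hypoelliptic.

\begin{definition}
The space $W_A^{1,2}(\Omega)$ is the completion of the smooth functions of finite norm
\[
\|v\|_{W_A^{1,2}}^2\equiv\int_\Omega|v|^2+\mathcal E(v),\qquad \mathcal E(v)\equiv\int_\Omega\nabla\bar v^{\tr}A\nabla v .
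\]
A \emph{weak solution} of $(L_A-V)u=\phi$ is a distribution solution that lies locally in $W_A^{1,2}$.
\end{definition}

Since $A$ is smooth, the form $\mathcal E$ is closable. Thus $W^{1,2}_A\subset L^2$, and $\sqrt A\nabla u\in L^2$ is well defined for $u\in W_A^{1,2}$.

\begin{definition}
A smooth embedded open arc in the plane is \emph{characteristic} for $A$ if, at each of its points, its normal lies in the kernel of $A$.
\end{definition}

\begin{definition}
Let $\mathcal V$ be the set of smooth real functions $V(x,y)$ on $\R^2$ with all derivatives bounded and $\sup|V|<2$, with the topology of uniform convergence of each derivative.
\end{definition}

As an open subset of a Fr\'echet space, $\mathcal V$ is a Baire space.

\subsection{Statement of the main results}

\begin{theorem}[weak solution criterion]\label{criterion}
Suppose that $A$ has no zeros in $\Omega\subset\R^n$. The following are equivalent.
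\begin{enumerate}
\item $L_A-V$ is hypoelliptic in $\Omega$.
\item There is $\alpha>0$ such that all weak solutions of $(L_A-V)u=0$, on all open subsets of $\Omega$, are locally H\"older continuous of order $\alpha$.
\item There is $\varepsilon>0$ such that all these weak solutions belong to $H^\varepsilon_{\mathrm{loc}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[the plane]\label{plane}
Suppose that $A$ has no zeros in $\Omega\subset\R^2$. The following are equivalent.
\begin{enumerate}
\item $L_A$ is hypoelliptic in $\Omega$.
\item All weak solutions of $L_Au=0$, on all open subsets of $\Omega$, are continuous.
\item $A$ has no characteristic arc.
\item $L_{\widetilde A}-V$ is hypoelliptic in $\Omega$ for all smooth $\widetilde A\approx A$ and all smooth $V$.
\end{enumerate}
\end{theorem}

Our principal theorem shows that this picture breaks down in three dimensions.

\begin{theorem}[instability]\label{instability}
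There are smooth real functions $a(x,y)$ and $f(x)$, vanishing to infinite order at $x=0$, with $f(x)>0$ for $x\neq0$, such that the operator
\begin{equation}\label{def L}
L\equiv\partial_x^2+(\partial_y+a\partial_t)^2+f^2\partial_t^2=L_A,\qquad
A=\begin{bmatrix}1&0&0\\0&1&a\\0&a&a^2+f^2\end{bmatrix},
\end{equation}
has the following properties.
\begin{enumerate}
\item $L$ is hypoelliptic in $\R^3$.
\item For every $V\in\mathcal V$, all weak solutions of $(L-V)u=\phi$ with $\phi$ smooth, on all open subsets of $\R^3$, are continuous.
\item For every $V$ in a dense $G_\delta$ subset of $\mathcal V$, the equation $(L-V)u=0$ has a weak solution in $(-\frac12,\frac12)^3$ that does not belong to $H^\varepsilon$ near the origin for any $\varepsilon>0$. In particular, $L-V$ is not hypoelliptic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq3$.
\begin{enumerate}
\item There are smooth real divergence free vector fields $X_1,\dots,X_n$ on $\R^n$, linearly independent off a hyperplane, and positive functions $h$ arbitrarily close to $1$ in $C^\infty$, such that $L_A=\sum X_j^2$ is hypoelliptic, while $L_{hA}$ and $\sum(hX_j)^2$ are not.
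\item There is a matrix $A$ on $\R^n$, everywhere of rank at least two, such that $L_A$ is hypoelliptic and $L_A-1$ is not.
\end{enumerate}
\end{corollary}

\section{Proof of the weak solution criterion in $\R^n$ and of the planar theorem}\label{sec2}

Both theorems are local. We regard a small neighbourhood of a point $x_0\in\Omega$ as part of a torus $\mathbb T^n$, and extend $A\geq0$ and $V$ smoothly to $\mathbb T^n$. Let $\Lambda=(1-\Delta)^{1/2}$ and $\|v\|_s=\|\Lambda^sv\|_{L^2}$. We begin by modifying the operator away from $x_0$ so that it becomes invertible.

\begin{lemma}\label{torus}
Suppose $A(x_0)\neq0$, and let $k$ be a positive integer. There is a smooth real function $K$, vanishing on a neighbourhood $U$ of $x_0$, such that $P\equiv K+V-L_A$ satisfies
\begin{equation}\label{apriori}
\|v\|_s^2+\mathcal E(\Lambda^sv)\leq C\|Pv\|_s^2,\qquad v\in H^{s+2},\ s\in\Z,\ |s|\leq k+2 .
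\end{equation}
In particular $P$ is injective on $H^{-k}$. Moreover, let $\chi$ be smooth and real, and let $g\in H^s$ with $s\in\Z$, $|s|\leq k$. Then each of the equations $Pv=g$ and $Pv=[P,\chi]g$ has a solution with $\|v\|_s\leq C\|g\|_s$, and for $s=0$ this solution lies in $W_A^{1,2}$.
\end{lemma}

\begin{proof}
The operator $[\Lambda^s,L_A]\Lambda^{-s}$ has order one and a purely imaginary principal symbol, so its symmetric part has order zero. Hence there is $C_0>0$ such that
\[
\re\langle\Lambda^s(V-L_A)\Lambda^{-s}z,z\rangle\geq\mathcal E(z)-C_0\|z\|_0^2
\]
for smooth $z$ and integers $|s|\leq k+2$. Some column of $A$ is a vector field $Y$ with $Y(x_0)\neq0$, and $\|Yz\|_0^2\leq C\mathcal E(z)$. Poincar\'e's inequality along the integral curves of $Y$, applied to a cutoff of $z$ supported in $\{|x-x_0|<2\rho\}$, gives for small $\rho$
\[
\|z\|_0^2\leq C\rho^2\mathcal E(z)+C\int_{|x-x_0|\geq\rho}|z|^2 .
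\]
So we can fix $\rho$, and then $K\geq0$ vanishing near $x_0$, with $\frac12\mathcal E(z)+\int K|z|^2\geq(C_0+1)\|z\|_0^2$. As $\Lambda^sK\Lambda^{-s}-K$ has order $-1$, the operators $P_\eta=P+\eta\Lambda^2$, $\eta\geq0$, satisfy
\begin{equation}\label{garding}
\|v\|_s^2+\tfrac12\mathcal E(\Lambda^sv)\leq\re\langle\Lambda^sP_\eta v,\Lambda^sv\rangle+C\|v\|_{s-1}\|v\|_s
\end{equation}
for smooth $v$, and the last term is absent when $s=0$. Induction gives $\|v\|_s\leq C\|P_\eta v\|_s$ for $s=0,1,\dots,k+2$, uniformly in $\eta$. For $\eta>0$ the operator $P_\eta$ is elliptic, symmetric and positive, hence bijective on $C^\infty$, and duality gives the same bound with $-s$ in place of $s$. Letting $\eta\to0$ and returning to (\ref{garding}), we obtain (\ref{apriori}), first for smooth $v$ and then by density.

Since $[P,\chi]\varphi=-2\nabla\chi^{\tr}A\nabla\varphi-(L_A\chi)\varphi$, the estimate (\ref{apriori}) implies
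\[
\|\varphi\|_{-s}+\|[P,\chi]\varphi\|_{-s}\leq C\|P\varphi\|_{-s},\qquad\varphi\in C^\infty .
\]
Now $P$ is symmetric and $[P,\chi]$ is antisymmetric, so the Hahn--Banach theorem produces the two solutions. For $s=0$, both right hand sides are bounded functionals on $W_A^{1,2}$, on which the form of $P$ is coercive by (\ref{garding}). The Lax--Milgram solutions agree with the previous ones because $P$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Only (3)$\Rightarrow$(1) needs proof, and we may assume $\varepsilon\leq1$. Let $(L_A-V)u=\phi$ be smooth near $x_0$. Let $k$ be any integer so large that $u\in H^{-k/2}$ near $x_0$, and take $P$ and $U$ from Lemma \ref{torus}, shrinking $U$ if necessary. Let $\psi,\chi,\widetilde\chi\in C_c^\infty(U)$ be real, with $\chi=1$ near $\supp\psi$ and $\widetilde\chi=1$ near $\supp\chi$.

The operator $\mathcal T=\psi P^{-1}[P,\chi]$ is bounded on $H^{-k}$, $L^2$ and $H^k$. For $g\in L^2$, the function $P^{-1}[P,\chi]g$ is a weak solution of the homogeneous equation near $\supp\psi$. By (3) and the closed graph theorem, $\mathcal T$ is bounded from $L^2$ to $H^\varepsilon$. Interpolation now shows that $\mathcal T$ maps $H^s$ to $H^{s+\varepsilon/2}$ for all real $|s|\leq k/2$. From $P(\chi u)=-\chi\phi+[P,\chi]\widetilde\chi u$ we get
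\[
\psi u=-\psi P^{-1}(\chi\phi)+\mathcal T(\widetilde\chi u),
\]
where the first term is in $H^k$. Thus $u\in H^s_{\mathrm{loc}}(U)$ implies $u\in H^{s+\varepsilon/2}_{\mathrm{loc}}(U)$ whenever $|s|\leq k/2$, and so $u\in H^{k/2}$ near $x_0$. This holds for all large $k$, at every point of the open set where $\phi$ is smooth. Hence $u$ is smooth on that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Clearly (4)$\Rightarrow$(1)$\Rightarrow$(2). Suppose that $\varrho$ is a local defining function of a characteristic arc. The nonnegative function $\nabla\varrho^{\tr}A\nabla\varrho$ vanishes on the arc, so it is $O(\varrho^2)$. If $\theta$ is a smooth step function, then as $\eta\to0^+$ the functions $\theta(\varrho/\eta)$ tend to $\mathbf 1_{\{\varrho>0\}}$ in $L^2$ and have energy $O(\eta)$. Hence $\mathbf 1_{\{\varrho>0\}}$ is a discontinuous weak solution. This proves (2)$\Rightarrow$(3).

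Condition (3) is the same for $\widetilde A$ as for $A$. By Theorem \ref{criterion}, it remains to deduce from (3) that a weak solution of $(L_A-V)u=0$ lies in $H^1$ near any point $x_0$. We may suppose $a_{11}(x_0)>0$. Take local coordinates $x=x_1$ and $y$, where $a_{11}\partial_1y+a_{12}\partial_2y=0$, and multiply the equation by the Jacobian. This reduces us to $A=\operatorname{diag}(\alpha,q)$ with $\alpha>0$ and $q\geq0$, a form that we keep on the torus. By (3), $q$ does not vanish identically on any horizontal segment near $x_0$.

Take $P$ and $U$ from Lemma \ref{torus} with $k=2$. Following Fedi\u{\i}, choose $\chi=\chi_1(x)\chi_2(y)\in C_c^\infty(U)$, equal to $1$ near $x_0$, such that $q>0$ on $\supp\chi_1'\times\supp\chi_2$. By ellipticity $u$ is smooth near that set. Since $\sqrt q\,\partial_yu\in L^2$ and $|\partial_yq|\leq C\sqrt q$, we have
\[
P(\chi u)=g_0+\sqrt q\,g_1,\qquad g_0\in C^\infty,\ g_1\in L^2 .
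\]
The identity $2\Lambda q\Lambda=\Lambda^2q+q\Lambda^2-[\Lambda,[\Lambda,q]]$ shows that $\Lambda q\Lambda+\nabla^{\tr}q\nabla$ has order zero. Therefore $\|\sqrt q\,\Lambda z\|_0^2\leq C(\mathcal E(z)+\|z\|_0^2)$. For smooth $\varphi$, let $v=P^{-1}\varphi\in H^2$ and $z=\Lambda^{-1}v$. Using (\ref{apriori}) with $s=-1$ we find
\[
|\langle\chi u,\varphi\rangle|=|\langle g_0,v\rangle+\langle g_1,\sqrt q\,v\rangle|\leq C\left(\|v\|_{-1}+\|\sqrt q\,v\|_0\right)\leq C\|\varphi\|_{-1}.
\]
Hence $\chi u\in H^1$.
\end{proof}

\section{Proof of the Instability Theorem in $\R^3$}\label{sec3}

The proof has eight steps. The first two construct $L$ and reduce regularity to a decay estimate. The next three give Conclusions (2) and (1), and the last three give Conclusion (3).

We write $p=(x,y)$, and $B(p,\rho)$ for a Euclidean disc. Fix $\kappa\in C_c^\infty((-2,2))$ with $0\leq\kappa\leq1$ and $\kappa=1$ on $[-1,1]$, and fix a nonnegative $\psi\in C_c^\infty(B(0,\frac1{16}))$ with integral $1$. The positive constants $c$ and $C$ never depend on the index $m$ or the frequency $\tau$ introduced below.

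\subsection{The operator and its Fourier transform}

\subsubsection{Step one}

Let $\mathcal M=\{m_0,m_0^{100},m_0^{100^2},\dots\}$, where $m_0$ is a sufficiently large integer. To each $m\in\mathcal M$ we attach the numbers
\begin{equation}\label{parameters}
\ell=m^{20},\quad\lambda=e^{\ell},\quad T=e^{m^{3/4}},\quad d=\frac1{\ell\ln m},\quad r=e^{-m^{1/2}},\quad N=200\ell,
\end{equation}
whose dependence on $m$ is not displayed. Put $x_m=10/m$, $x'=x-x_m$ and $J_m=\{x:|x'|\leq2/m\}$. We call $J_m\times\R$ a \emph{channel}, and the line $x'=0$ its \emph{axis}. Define
\[
f_0(x)=e^{-|x|^{-1/2}},\qquad f_m(x)=\frac1\lambda\sqrt{1+m^{46}x'^2},\qquad f=f_0+\sum_{m\in\mathcal M}\kappa(mx')(f_m-f_0).
\]
Each derivative of the $m$th summand is smaller than any power of $1/m$, so $f$ is smooth and flat at $0$. Since $f_0\geq f_m$ on $J_m$, we have
\begin{equation}\label{f lower}
\lambda f\geq\max\{1,m^{23}|x'|\}\ \text{ on }J_m,\qquad f(x)\geq e^{-(12/|x|)^{20}}\ \text{ for }0<|x|<1 .
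\end{equation}

The fluxes of the solenoids come from the next lemma. It is the usual random construction of a set with small exponential sums; compare \cite{AlRo}.

\begin{lemma}\label{code}
There are integers $\nu_1,\dots,\nu_N\in[1,2\lambda/T]$ such that, whenever $\tau\in\R$ and $\dist(\tau,\lambda\Z)\geq T$, at least $N/16$ of the indices $j$ satisfy
\begin{equation}\label{active}
\dist(\nu_j\tau/\lambda,\Z)\geq\tfrac1{13}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_*=\lceil\lambda/T\rceil$, and choose the $\nu_j$ independently and uniformly in $\{1,\dots,\nu_*\}$. By evenness and periodicity it suffices to treat $\vartheta=\tau/\lambda\in[1/\nu_*,1/2]$. For such $\vartheta$, the expectation of $\cos2\pi\nu_j\vartheta$ is at most $(\nu_*\sin\pi\vartheta)^{-1}\leq\frac12$. By Hoeffding's inequality, the average $\frac1N\sum_j\cos2\pi\nu_j\vartheta$ exceeds $\frac58$ with probability at most $e^{-N/128}$. As $32\nu_*e^{-N/128}<1$, some choice makes the average at most $\frac58$ on a $\frac1{64\nu_*}$-dense subset of $[1/\nu_*,1/2]$, and hence at most $\frac34$ on the whole interval. Then $1-\cos2\pi\nu_j\vartheta\geq\frac18$ for at least $N/16$ indices, and these satisfy (\ref{active}).
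\end{proof}

Set $\nu_j=0$ for $N<j\leq2N$, and extend $\nu_j$ to $j\in\Z$ with period $2N$. Cover the channel by those closed squares
\[
\square_{ij}=\{id\leq x'\leq(i+1)d,\ (j-1)d\leq y\leq jd\}
\]
that meet it, and let $c_{ij}$ be their centres. The rows with $\nu_j=0$ form horizontal bands of height $Nd=200/\ln m$, centred at the heights in $Y_m=\frac32Nd+2Nd\,\Z$. Define
\[
b_m'(p)=\frac{2\pi}\lambda\sum_{i,j}\frac{\nu_j}{r^2}\,\psi\Big(\frac{p-c_{ij}}r\Big),\qquad
b_m''(p)=\frac{m^{30}}\lambda\,\kappa(mx')\sum_{y_1\in Y_m}\kappa(m(y-y_1)).
\]
Thus $b_m'$ places a solenoid of flux $2\pi\nu_j/\lambda$ at $c_{ij}$, while $b_m''$ is supported in the bands without solenoids. Both vanish for $|x'|\geq3/m$. Their derivatives of order $k$ are $O(T^{-1}r^{-2-k})$ and $O(m^{30+k}/\lambda)$ respectively, and so are smaller than any power of $1/m$. Hence
\[
b=\sum_{m\in\mathcal M}(b_m'+b_m''),\qquad a(x,y)=\int_0^xb(\sigma,y)\,d\sigma
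\]
are smooth with all derivatives bounded, and vanish for $x\leq0$. This completes the definition of the operator (\ref{def L}). It is elliptic for $x\neq0$, since $\det A=f^2$.

\subsubsection{Step two}

Let $S=(-1,1)\times\R$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S)$. The Fourier transform in $t$ turns $-L$ into
\[
H_\tau=-\partial_x^2-(\partial_y+i\tau a)^2+\tau^2f^2 .
\]
For real $\tau$ and $v\in H_0^1(S)$, put $\nabla_\tau=(\partial_x,\partial_y+i\tau a)$ and
\[
Q_\tau(v)=\int_S\left(|\nabla_\tau v|^2+\tau^2f^2|v|^2\right)\geq\|\partial_xv\|^2\geq\frac{\pi^2}4\|v\|^2 .
\]
If $|V|\leq2$, even with $V$ complex, it follows that
\begin{equation}\label{coercive}
\tfrac16Q_\tau(v)\leq\re\langle(H_\tau+V)v,v\rangle\leq2Q_\tau(v).
\end{equation}
So $H_\tau+V:H_0^1(S)\to H^{-1}(S)$ has an inverse $G_{\tau,V}$, and
\begin{equation}\label{G bound}
\|G_{\tau,V}g\|^2+Q_\tau(G_{\tau,V}g)\leq C\|g\|^2 .
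\end{equation}
Given $V\in\mathcal V$, $y_0\in\R$ and $0<\delta<\frac14$, define
\begin{equation}\label{def gamma}
\gamma_V(\tau)=\sup\left\{\|G_{\tau,V}g\|_{L^2(|y-y_0|<\delta)}:\ \|g\|\leq1,\ g=0\text{ for }|y-y_0|<2\delta\right\}.
\end{equation}
This function is bounded and continuous, and it is even by complex conjugation.

\begin{lemma}\label{reduction}
Let $V\in\mathcal V$.
\begin{enumerate}
\item If $\gamma_V$ is rapidly decreasing for all $y_0$ and $\delta$, then $L-V$ is hypoelliptic.
\item If $\gamma_V\in L^2(\R)$ for all $y_0$ and $\delta$, then weak solutions of $(L-V)u=\phi\in C^\infty$ are continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
We first continue $G_{\tau,V}$ to complex $\tau=\tau_1+i\tau_2$. We have
\[
\re\langle H_\tau v,v\rangle=Q_{\tau_1}(v)-\tau_2^2\int_S(a^2+f^2)|v|^2 .
\]
Fix $M>0$, and let $|\tau_2|\leq M\ln|\tau_1|$. At each point of $S$, either $\tau_1^2f^2\geq|\tau_1|$, or else (\ref{f lower}) and flatness give $|a|+f\leq C|x|^{40}\leq C(\ln|\tau_1|)^{-2}$. In both cases $\tau_2^2(a^2+f^2)=o(1+\tau_1^2f^2)$, uniformly as $|\tau_1|\to\infty$. By (\ref{coercive}) there is $\tau_M>1$ such that $G_{\tau,V}$ is holomorphic, and uniformly bounded on $L^2(S)$, for $|\tau_1|\geq\tau_M$ and $|\tau_2|\leq M\ln|\tau_1|$.

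By ellipticity off $x=0$ and translation invariance in $t$, it is enough to consider a distribution $u$ with $(L-V)u$ smooth near $(0,y_0,0)$. For small $\delta$, let $w$ be the product of $u$ with a cutoff function which equals $1$ on the cube of half side $3\delta$ about this point, and is supported in the cube of half side $4\delta$. A partition of unity gives
\[
(V-L)w=g_0+g_1+g_++g_-,
\]
where all terms have compact support in $S\times\R$, $g_0$ is smooth, $g_1$ is supported in $\{|y-y_0|\geq2\delta\}$, and $g_\pm$ is supported in $\{\pm t\geq2\delta\}$.

The wave front sets of $w$ and of these terms lie in the characteristic set $\{x=\xi=\eta=0\}$, where $\xi,\eta$ are dual to $x,y$. Hence they all belong to $H^{-K}(\R_t;H^2(\R^2))$ for some $K$. Their Fourier transforms in $t$ are therefore entire $H^2$-valued functions of polynomial growth on $\R$, and
\[
\|\widehat g_\pm(\tau)\|\leq C(1+|\tau|)^Ke^{-2\delta|\im\tau|},\qquad\mp\im\tau\geq0 .
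\]
It follows that $w=w_0+w_1+w_++w_-$, where $\widehat w_\bullet(\tau)=G_{\tau,V}\widehat g_\bullet(\tau)$. In the open cube of half side $\delta$, each $(L-V)w_\bullet$ is smooth. Since $L$ is elliptic at covectors with $\tau=0$, the piece $w_\bullet$ is smooth in this cube as soon as all the derivatives $\partial_t^kw_\bullet$ are locally in $L^2$ there.

This is clear for $w_0$. For $w_\pm$, pair with a test function of $t$ supported in $(-\delta,\delta)$, and move the integration to the contour $\Gamma_\pm=\{\tau_1\mp iM\ln^+(|\tau_1|/\tau_M):\tau_1\in\R\}$. For large $M$ this yields
\[
w_\pm(\cdot,t)=\frac1{2\pi}\int_{\Gamma_\pm}e^{it\tau}G_{\tau,V}\widehat g_\pm(\tau)\,d\tau,\qquad|t|<\delta,
\]
with an integrand that is $O(|\tau|^{K-\delta M})$ in $L^2(S)$. As $M$ is arbitrary, $w_\pm$ is smooth in the cube. Finally,
\[
\|\widehat w_1(\tau)\|_{L^2(|y-y_0|<\delta)}\leq\gamma_V(\tau)\|\widehat g_1(\tau)\|,
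\]
which proves (1).

If $u$ is a weak solution, then $g_1\in L^2$. For $|y-y_0|<2\delta$, the function $v=\widehat w_1(\tau)$ is smooth and satisfies
\[
\Delta|v|^2=2|\nabla_\tau v|^2+2(\tau^2f^2+V)|v|^2\geq-4|v|^2 .
\]
The mean value inequality gives $|v|\leq C\gamma_V(\tau)\|\widehat g_1(\tau)\|$ on $B((0,y_0),\delta/2)$. This bound is integrable in $\tau$ if $\gamma_V\in L^2$, so $w_1$ is continuous near $(0,y_0,0)$. This proves (2).
\end{proof}

\subsection{Continuity of weak solutions and hypoellipticity}

In Steps three to five, $y_0$ and $\delta$ are fixed, and $\tau$ is positive and large.

\subsubsection{Step three}

Here we collect lower bounds for $Q_\tau$, and convert such bounds into decay. Call $m$ \emph{critical} for $\tau$ if $T\leq\tau\leq\lambda^2$. At most one $m\in\mathcal M$ is critical, and it is large when $\tau$ is large. Let $J(\tau)=J_m$ if $m$ is critical, and $J(\tau)=\emptyset$ if no index is. With $\Theta=(\ln\tau)^{4/3}$, we claim that for $w\in H_0^1(S)$,
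\begin{align}
\Theta^2\int_{x\notin J(\tau)}|w|^2&\leq CQ_\tau(w),\label{outside}\\
\int_{x\in J_m}(\mu+\mu^2x'^2)|w|^2&\leq CQ_\tau(w)\qquad\text{if }\tau\geq\frac\lambda2,\text{ where }\mu=\frac\tau\lambda m^{23}.\label{inside}
\end{align}
Both rest on the elementary inequality
\begin{equation}\label{oneD}
\int_{|x-x_*|<\rho}|w|^2\leq C\rho^2\|\partial_xw\|^2+C\int_{x_*-2\rho<x<x_*-\rho}|w|^2 .
\end{equation}

Take $\rho=12/\Theta$. If $\tau<T$, then $m>\Theta$ and $J_m\subset(-\rho,\rho)$. If $\tau>\lambda^2$, then $\tau f\geq\tau^{1/2}$ on $J_m$. Also $\tau f_0\geq\tau^{1/2}$ for $|x|\geq\rho$. Thus $\tau f\geq\Theta$ whenever $|x|\geq\rho$ and $x\notin J(\tau)$, which includes all $x\leq-\rho$. Now (\ref{oneD}) with $x_*=0$ gives (\ref{outside}). Similarly, (\ref{inside}) follows from $\tau f\geq\mu|x'|$ on $J_m$, and from (\ref{oneD}) with $x_*=x_m$ and $\rho=\mu^{-1/2}$.

We now apply Agmon's method \cite{Ag}. Let $V\in\mathcal V$ and $v=G_{\tau,V}g$ with $\|g\|\leq1$. If $\Phi$ is real, bounded and Lipschitz, and $\Phi g=0$, then testing the equation with $\Phi^2v$ gives
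\begin{equation}\label{IMS}
Q_\tau(\Phi v)+\int V|\Phi v|^2=\int|\nabla\Phi|^2|v|^2 .
\end{equation}

\begin{lemma}\label{agmon}
Let $\varphi\geq0$ be bounded and Lipschitz with $\varphi g=0$, and suppose that $\int|\nabla\varphi|^2|w|^2\leq\frac1{24}Q_\tau(w)$ for all $w\in H^1_0(S)$. Then $Q_\tau((e^\varphi-1)v)\leq C$.
\end{lemma}

\begin{proof}
Take $\Phi=e^\varphi-1$. By (\ref{coercive}) and (\ref{IMS}),
\[
\tfrac16Q_\tau(\Phi v)\leq2\int|\nabla\varphi|^2\left(|\Phi v|^2+|v|^2\right)\leq\tfrac1{12}Q_\tau(\Phi v)+\tfrac1{12}Q_\tau(v),
\]
and (\ref{G bound}) finishes the proof.
\end{proof}

In particular, suppose that a measurable set $\mathcal A\subset\R$ meets every interval of length $\delta$ in measure at least $\delta/64$. Then for $\sigma>0$,
\begin{equation}\label{decay}
\sigma^2\int_{y\in\mathcal A}|w|^2\leq CQ_\tau(w)\ \text{ for all }w\qquad\Longrightarrow\qquad\gamma_V(\tau)\leq Ce^{-c\delta\sigma}.
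\end{equation}
To see this, use the weight $\varphi(y)=c\sigma\min\{|\mathcal A\cap(y_0-2\delta,y)|,\,|\mathcal A\cap(y,y_0+2\delta)|\}$ for $|y-y_0|<2\delta$, extended by zero.

\subsubsection{Step four}

Call $\tau$ \emph{resonant} if it has a critical index and, for that index, $\dist(\tau,\lambda\Z)<T$. In this case $\tau\geq\lambda/2$. We claim that for every $V\in\mathcal V$,
\begin{equation}\label{nonresonant}
\gamma_V(\tau)\ \text{ is rapidly decreasing on the set of nonresonant }\tau .
\end{equation}

If no index is critical, then (\ref{outside}) and (\ref{decay}) with $\mathcal A=\R$ give $\gamma_V(\tau)\leq Ce^{-c\delta\Theta}$, which is enough.

Suppose that $m$ is critical and $\tau$ is not resonant. Let $\mathcal A$ be the union of the intervals $[(j-1)d,jd]$ for which (\ref{active}) holds. This set has period $400/\ln m<\delta$, and density at least $\frac1{32}$ by Lemma \ref{code}, so it may be used in (\ref{decay}). In these rows $b_m''=0$. Hence the circulation of $\tau a\,dy$ around a circle with centre $c_{ij}$ and radius $\rho\in(\frac d4,\frac d2)$ is $2\pi\nu_j\tau/\lambda$. A change of gauge and a Fourier expansion on the circle give the inequality of Laptev and Weidl \cite{LaWe} (see also \cite[Section 3]{ChFu}),
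\[
\int_{\partial B(c_{ij},\rho)}|\nabla_\tau w|^2\geq\frac{\dist(\nu_j\tau/\lambda,\Z)^2}{\rho^2}\int_{\partial B(c_{ij},\rho)}|w|^2 .
\]
Integrate this in $\rho$, and apply Poincar\'e's inequality in $\square_{ij}$ to $|w|$, noting that $|\nabla|w||\leq|\nabla_\tau w|$. We obtain $\int_{\square_{ij}}|w|^2\leq Cd^2\int_{\square_{ij}}|\nabla_\tau w|^2$. Together with (\ref{outside}), this is the hypothesis of (\ref{decay}) with $\sigma=\min\{\Theta,1/d\}$. Since $1/d\geq\frac12\ln m\ln\tau$, we have $\sigma/\ln\tau\to\infty$, and (\ref{nonresonant}) follows.

For resonant $\tau$, the estimates (\ref{outside}), (\ref{inside}) and (\ref{decay}) still give
\[
\gamma_V(\tau)\leq Ce^{-c\delta\Theta}+Ce^{-c\delta\sqrt\mu}.
\]
If $|\tau-k\lambda|<T$ with $k\geq1$, then $\mu\geq km^{23}/2$. So the integral of $\gamma_V^2$ over the resonant frequencies is at most
\[
C+C\sum_{m\in\mathcal M}\sum_{k\geq1}\exp\left(m^{3/4}-c\delta k^{1/2}m^{11}\right)<\infty .
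\]
Thus $\gamma_V\in L^2(\R)$, and Lemma \ref{reduction} gives Conclusion (2) of the Instability Theorem.

\subsubsection{Step five}

Now let $V=0$ and $\lambda/2\leq\tau\leq\lambda^2$. Call a quantity \emph{negligible} if it is at most $Ce^{-cm^{21}}$. We claim that $\gamma_0(\tau)$ is negligible. Since $\ln\tau\leq2m^{20}$, this claim and (\ref{nonresonant}) show that $\gamma_0$ is rapidly decreasing, and Lemma \ref{reduction} then gives Conclusion (1).

Let $v=G_{\tau,0}g$ with $g$ as in (\ref{def gamma}). As $m$ is large, $Y_m$ has a point in each of the two intervals where $\frac43\delta<|y-y_0|<\frac53\delta$. Let $y_1$ be either of two such points, and put $y'=y-y_1$. It suffices to show that
\begin{equation}\label{band}
\|v\|_{L^2(|y'|\leq1/(8m))}\ \text{ is negligible}.
\end{equation}
Indeed, we can then apply (\ref{IMS}) to the continuous function $\Phi(y)$ that is $1$ between the two bands in (\ref{band}), linear across them, and $0$ beyond them.

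We first work away from the axis. Since $\Theta\geq m^{22}$, the estimates (\ref{outside}) and (\ref{inside}) give
\[
m^{44}\int_{|x'|\geq1/(8m)}|w|^2\leq CQ_\tau(w).
\]
So for small $c$, Lemma \ref{agmon} applies to $\varphi=cm^{21}\min\{1,(8m|x'|-1)_+,(3-m|y'|)_+\}$. This weight equals $cm^{21}$ on the set below, and therefore
\begin{equation}\label{walls}
v\text{ and }\partial_xv\text{ have negligible }L^2\text{ norms on }\left\{|x'|\geq\tfrac1{4m},\ |y'|\leq\tfrac2m\right\}.
\end{equation}

Near the axis we use the exact form of the operator. Put $\vartheta=\tau/\lambda\geq\frac12$, $\beta=\vartheta m^{30}$, and $\mu=\vartheta m^{23}$ as before. For $|x'|,|y'|\leq1/m$ we have
\[
\tau a(x,y)=\tau a(x_m,y)+\beta x',\qquad\tau^2f^2=\vartheta^2+\mu^2x'^2 .
\]
Let $\alpha(y)$ be a real primitive of $\tau a(x_m,y)$, and set $w=\kappa(2mx')e^{i\alpha(y)}v$ on the band $|y'|<1/m$. Then $w$ is smooth, has compact support in $x'$, and satisfies
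\[
\left(-\partial_x^2-(\partial_y+i\beta x')^2+\mu^2x'^2+\vartheta^2\right)w=\mathcal R .
\]
By (\ref{walls}), $\|\mathcal R\|\leq Ce^{-c_1m^{21}}$ for some $0<c_1\leq\frac14$, norms now being taken on this band. The unitary Fourier transform $\widetilde w(\xi,y)$ of $w$ in $x'$ solves
\[
\left(-D^2-\mu^2\partial_\xi^2+\xi^2+\vartheta^2\right)\widetilde w=\widetilde{\mathcal R},\qquad D=\partial_y-\beta\partial_\xi .
\]
Let $\widetilde Q$ be the quadratic form of this operator. From $[D,\xi]=-\beta$ we get $\beta\|z\|^2\leq\|Dz\|^2+\|\xi z\|^2$, and so $\widetilde Q(z)\geq\frac12\int(\beta+\xi^2)|z|^2$, for $z$ vanishing near the edges of the band.

The key point is that a weight which is constant along $D$ may be very steep. Let $\zeta(\xi)$ be $\xi/\beta$ truncated to the interval $[-\frac1{8m},\frac1{8m}]$, and set
\[
\varphi(\xi,y)=\sigma\Big(\frac1{2m}-|y'+\zeta(\xi)|\Big)_+,\qquad\sigma=c_1m^{22}.
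\]
Then $\varphi=0$ for $|y'|\geq\frac5{8m}$, while $\varphi\geq\frac14c_1m^{21}$ for $|y'|\leq\frac1{8m}$ and all $\xi$. Where $|\xi|<\frac\beta{8m}$, we have $D\varphi=0$ and $\mu^2|\partial_\xi\varphi|^2\leq\sigma^2m^{-14}\leq\beta/8$. Where $|\xi|>\frac\beta{8m}$, we have $\partial_\xi\varphi=0$ and $|D\varphi|^2\leq\sigma^2\leq\xi^2/8$. Thus
\[
|D\varphi|^2+\mu^2|\partial_\xi\varphi|^2\leq\min\left\{\sigma^2,\tfrac18(\beta+\xi^2)\right\}.
\]
Put $\Phi=e^\varphi-1$, so that $\Phi^2\leq e^{c_1m^{21}}$. Testing the equation with $\Phi^2\widetilde w$ gives
\begin{align*}
\frac12\int(\beta+\xi^2)|\Phi\widetilde w|^2\leq\widetilde Q(\Phi\widetilde w)
&=\re\int\widetilde{\mathcal R}\,\Phi^2\overline{\widetilde w}+\int\left(|D\Phi|^2+\mu^2|\partial_\xi\Phi|^2\right)|\widetilde w|^2\\
&\leq e^{c_1m^{21}}\|\mathcal R\|\|w\|+\frac14\int(\beta+\xi^2)|\Phi\widetilde w|^2+2\sigma^2\|w\|^2 .
\end{align*}
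Hence $\|\Phi\widetilde w\|^2\leq Cm^{44}$. By Plancherel's theorem, $w$ has negligible norm on $\{|y'|\leq\frac1{8m}\}$. Together with (\ref{walls}) this proves (\ref{band}), and with it Conclusion (1).

\subsection{Singular weak solutions for generic potentials}

From now on $\tau=\lambda$, and we write $G_V=G_{\lambda,V}$.

\subsubsection{Step six}

At this frequency the solenoids can be removed by a change of gauge. Let
\[
\widetilde a(x,y)=\lambda\int_{x_m}^xb_m''(\sigma,y)\,d\sigma .
\]
On the strip $\{|x'|<3/m\}$ with the closed discs $\overline{B(c_{ij},r/2)}$ removed, the form $(\lambda a-\widetilde a)\,dy$ is closed and has periods in $2\pi\Z$. So there is a smooth function $\omega$ on that set with $|\omega|=1$ and
\[
\nabla_\lambda(\omega z)=\omega\,(\partial_xz,\ \partial_yz+i\widetilde az).
\]
Let $\Sigma$ be the part of that set where $|x'|<m^{-19}$. Then
\begin{equation}\label{small coeff}
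|\widetilde a|\leq m^{11}\quad\text{and}\quad\lambda f\leq m^{11}\qquad\text{on }\Sigma .
\end{equation}
For a point $q$ on the axis, the disc $B(q,d/4)$ misses all the discs $B(c_{ij},d/4)$. We define
\[
\psi_q(p)=d^{-2}\psi\Big(\frac{p-q}d\Big),\qquad e_q=\omega\psi_q,\qquad s=d\,(\ln m)^3 .
\]
Note that $\|e_q\|\leq C/d$. The next lemma says that no cancellation occurs over the distance $s$.

\begin{lemma}\label{green}
Fix $V_0\in\mathcal V$ and $k\in\mathbb N$. For all large $m$ the following holds. Let $q$ and $q'$ lie on the axis with $|q-q'|=s$, let $V\in\mathcal V$, and put $Z=G_Ve_{q'}$ and $z=\bar\omega Z$. Then:
\begin{enumerate}
\item $E\equiv\langle Z,e_{q'}\rangle\geq c\ln m$;
\item if $V=V_0$ on $B(q,d/4)$, then $z$ has no zeros in $B(q,d/8)$, and $\|\psi_q/\bar z\|_{C^k}\leq Cd^{-2-k}$.
\end{enumerate}
The constants do not depend on $q$, $q'$ or $V$.
\end{lemma}

\begin{proof}
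We have $E=\langle(H_\lambda+V)Z,Z\rangle$. The Cauchy--Schwarz inequality for this form and (\ref{coercive}) give $|\langle w,e_{q'}\rangle|^2\leq2EQ_\lambda(w)$ for all $w\in H_0^1(S)$. Let $R=m^{1/8}d<m^{-19}$, and take $w=\omega\eta_1\eta_2$ with the following logarithmic cutoffs. The function $\eta_1$ equals $1$ on $B(q',d)$ and $0$ outside $B(q',R)$. The function $\eta_2$ equals $0$ on the discs $B(c_{ij},r)$ and $1$ outside the discs $B(c_{ij},d/4)$. Both are continuous, and harmonic in the remaining annuli. Then $\langle w,e_{q'}\rangle=1$. Only $O(m^{1/4})$ squares meet $B(q',R)$, so by (\ref{small coeff}),
\[
Q_\lambda(w)\leq C\left(\frac1{\ln(R/d)}+\frac{m^{1/4}}{\ln(d/(4r))}+m^{22}R^2\right)\leq\frac C{\ln m}.
\]
Here we used $\ln(d/(4r))\geq\frac12m^{1/2}$. This proves (1).

By (\ref{small coeff}), and by (\ref{inside}) with $\mu=m^{23}$,
\[
\int_\Sigma|\nabla z|^2\leq2Q_\lambda(Z)+2m^{22}\int_{x\in J_m}|Z|^2\leq CE .
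\]
In each disc $B(c_{ij},d/4)$ that meets $B(q,4s)$, replace $z$ by an extension from the surrounding annulus $\{d/4<|p-c_{ij}|<d/2\}$, with Dirichlet integral at most $C$ times that on the annulus. The annuli are disjoint and lie in $\Sigma$. We obtain $z^*\in H^1(B(q,4s))$ with $\int|\nabla z^*|^2\leq CE$, equal to $z$ on $B(q,d/4)$ and on $B(q',d/4)$.

By Poincar\'e's inequality in the plane, the means of $z^*$ over two nested discs of comparable radii differ by at most $C\sqrt E$. The discs $B(q,d/4)$ and $B(q',d/4)$ are joined inside $B(q,4s)$ by a chain of $O(\ln(s/d))=O(\ln\ln m)$ such pairs. Also $E=\int z\psi_{q'}$ differs from the mean over $B(q',d/4)$ by at most $C\sqrt E$. Using Poincar\'e's inequality once more, and then (1), we conclude that
\[
d^{-1}\|z-E\|_{L^2(B(q,d/4))}\leq C\sqrt E\,\ln\ln m=o(E).
\]

Thus $z_1(p)=z(q+dp)/E$ tends to $1$ in $L^2(B(0,\frac14))$ as $m\to\infty$. It solves
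\[
-\partial_x^2z_1-(\partial_y+id\,\widetilde a)^2z_1+d^2(\lambda^2f^2+V_0)z_1=0,
\]
with the coefficients evaluated at $q+dp$. The functions $d\,\widetilde a$ and $d^2(\lambda^2f^2+V_0)$, and each of their derivatives in $p$, are $O(m^{-10})$ on $B(0,\frac14)$. Interior elliptic estimates show that $z_1\to1$ in $C^k(B(0,\frac18))$, uniformly in $q$, $q'$ and $V$. Since $E\geq1$, this proves (2).
\end{proof}

\subsubsection{Step seven}

Here we build the chain of scatterers. Let $j_*=\lfloor1/s\rfloor\leq\ell/(\ln m)^2$, and for $0\leq j\leq j_*$ put $q_j=(x_m,1-js)$ and $e_j=e_{q_j}$. Set $\varepsilon_m=(\ln m)^{-1/2}$ and
\[
\mathcal O_m=\left\{V\in\mathcal V:\ |\langle G_Ve_0,e_{j_*}\rangle|>\lambda^{-\varepsilon_m}\right\}.
\]
This is an open subset of $\mathcal V$. Fix $V_0\in\mathcal V$ and $k\in\mathbb N$. We claim that for all large $m$,
\begin{equation}\label{density}
\text{there is }V\in\mathcal O_m\text{ with }\|V-V_0\|_{C^k}\leq Cd .
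\end{equation}

We construct $V_1,\dots,V_{j_*}\in\mathcal V$ such that $V_{j+1}-V_j$ is supported in $B(q_j,d/16)$ and has $C^k$ norm at most $Cd$, and such that
\begin{equation}\label{induction}
\alpha_j\equiv|\langle G_{V_j}e_0,e_j\rangle|\geq d^{(k+5)j}.
\end{equation}
These supports are disjoint, and for large $m$,
\begin{equation}\label{total loss}
d^{(k+5)j_*}\geq\exp\Big(-\frac{21(k+5)\ell}{\ln m}\Big)>\lambda^{-\varepsilon_m}\geq e^{-\ell}.
\end{equation}
So $V=V_{j_*}$ will satisfy (\ref{density}).

For $j=0$, (\ref{induction}) follows from Lemma \ref{green}(1). Suppose that $V_j$ has been found and $j<j_*$. Put $U=G_{V_j}e_0$, $Z=G_{V_j}e_{j+1}$ and $z=\bar\omega Z$. Since $V_j=V_0$ on $B(q_j,d/4)$, Lemma \ref{green}(2) applies with $q=q_j$ and $q'=q_{j+1}$. Moreover,
\[
\int\frac{\psi_{q_j}}{\bar z}\,U\overline Z=\langle U,e_j\rangle .
\]
Hence the real or the imaginary part of $d^{k+3}\psi_{q_j}/\bar z$ is a smooth real function $\Psi$, supported in $B(q_j,d/16)$, with
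\[
\|\Psi\|_{C^k}\leq Cd,\qquad\Big|\int\Psi U\overline Z\Big|\geq\tfrac12d^{k+3}\alpha_j .
\]

For large $m$ we have $\sup|V_j+\zeta\Psi|<2$ for all complex $|\zeta|\leq3$. So
\[
F(\zeta)=\langle G_{V_j+\zeta\Psi}\,e_0,e_{j+1}\rangle
\]
is holomorphic on that disc, and $|F|\leq Cd^{-2}$ by (\ref{G bound}). The resolvent identity and the symmetry of $G_{V_j}$ give $F'(0)=-\int\Psi U\overline Z$. The Taylor polynomial $F_\ell$ of degree $\ell$ differs from $F$ by at most $Cd^{-2}3^{-\ell}$ on $[-1,1]$, and Bernstein's inequality gives $|F_\ell'(0)|\leq\ell\max_{[-1,1]}|F_\ell|$. Therefore
\[
\max_{[-1,1]}|F|\geq\frac{d^{k+3}}{2\ell}\alpha_j-Cd^{-2}3^{-\ell}\geq d^{k+5}\alpha_j .
\]
The last inequality holds for large $m$, independently of $j$, because $\frac1{2\ell}\geq d$ and $\alpha_j\geq e^{-\ell}$ by (\ref{total loss}). We take $V_{j+1}=V_j+\zeta\Psi$, where $\zeta\in[-1,1]$ attains the maximum. This completes the induction and proves (\ref{density}).

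\subsubsection{Step eight}

By (\ref{density}), the open set $\bigcup_{m\geq m_1}\mathcal O_m$ is dense in $\mathcal V$ for every $m_1$. By Baire's theorem, the set $\mathcal G$ of potentials lying in infinitely many $\mathcal O_m$ is a dense $G_\delta$. Fix $V\in\mathcal G$, and let $m\to\infty$ through indices with $V\in\mathcal O_m$.

Let $\mathcal N$ be the closed subspace of $W_A^{1,2}((-\frac12,\frac12)^3)$ consisting of the solutions of $(L-V)u=0$. As $e_0$ is supported near $(x_m,1)$, the function $u_m=e^{i\lambda t}G_Ve_0$ belongs to $\mathcal N$, and its norm is at most $C/d$ by (\ref{G bound}). Consider the test functions
\[
\theta_m(p,t)=\lambda^{2\varepsilon_m}\,m\kappa(mt)\,e^{i\lambda t}\,e_{j_*}(p),
\]
whose supports shrink to the origin. We have $|\int u_m\bar\theta_m|\geq\lambda^{\varepsilon_m}$, and $d\lambda^{\varepsilon_m}\to\infty$. By the uniform boundedness principle there is $u\in\mathcal N$ for which $\int u\bar\theta_m$ is unbounded. On the other hand, for fixed $0<\varepsilon\leq1$, Peetre's inequality in the variable $t$ gives
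\[
\|\theta_m\|_{H^{-\varepsilon}}\leq C\lambda^{2\varepsilon_m-\varepsilon}\|m\kappa(m\,\cdot)\|_{H^1(\R)}\|e_{j_*}\|\leq C\lambda^{2\varepsilon_m-\varepsilon}m^{3/2}d^{-1}\longrightarrow0 .
\]
So $u$ is not in $H^\varepsilon$ in any neighbourhood of the origin. This is Conclusion (3), and Theorem \ref{instability} is proved.

\subsection{Proof of the corollary}

We first pass to $n>3$. Let $t'\in\R^{n-3}$, with dual variable $\tau'$, and set
\[
\widetilde f=f_0+\sum_{m\in\mathcal M}\kappa(mx')\left(f_0(x_m)-f_0\right),\qquad L_n=L+\widetilde f(x)^2\Delta_{t'}.
\]
The function $\widetilde f$ is smooth, flat at $0$, at least $e^{-2|x|^{-1/2}}$, and constant on each interval $|x'|\leq1/m$. For $V\in\mathcal G$, the solution from Step eight, viewed as independent of $t'$, is a singular solution of $(L_n-V)u=0$.

To see that $L_n$ is hypoelliptic, replace $H_\tau$ by $H_\tau+|\tau'|^2\widetilde f^2$, and let $\varrho=|(\tau,\tau')|$. If $|\tau'|\geq|\tau|$, the proof of (\ref{outside}), applied to $\widetilde f$, bounds the new form below by $c(\ln\varrho)^{8/3}\|w\|^2$, and (\ref{decay}) applies. If $|\tau'|\leq|\tau|$, Steps three to five apply as they stand, because the new potential is nonnegative, and near the axis it only adds to the constant $\vartheta^2$ in Step five. So $\gamma_0$ decreases rapidly in $\varrho$.

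In Lemma \ref{reduction} there is now a pair $g_\pm$ for each of the $n-2$ variables in $(t,t')$. For each pair we deform only the corresponding frequency, giving it imaginary part $\mp M\ln^+(\varrho/\tau_M)$. This is justified as before, since $\widetilde f$ is flat and satisfies the second bound in (\ref{f lower}). Hence $L_n$ is hypoelliptic.

Put $L_3=L$. For every $n\geq3$ we have $L_n=L_A=\sum_{j=1}^nX_j^2$, where the $X_j$ are divergence free and are independent for $x\neq0$.

For part (1), take $V\in\mathcal G$ close to $0$, and solve $(\partial_x^2+\partial_y^2)h_0=Vh_0$ in the unit disc with boundary value $1$. As $V\to0$ in $\mathcal V$, we have $h_0\to1$ in $C^\infty$. Cutting off $h_0-1$, we obtain a positive function $h_0(x,y)$ on $\R^2$, as close to $1$ as we please, with $L_nh_0=Vh_0$ for $x^2+y^2<\frac9{16}$. With $h=h_0^2$ we have, in that region,
\[
L_{hA}(u/h_0)=h_0L_nu-uL_nh_0=h_0(L_n-V)u .
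\]
Thus $L_{hA}$ is not hypoelliptic, and neither is $\sum(hX_j)^2=hL_{hA}$. When $n=3$, the same identity and Conclusion (2) show that the weak solutions for $L_{hA}$ in that region are continuous, which gives the third line of Table \ref{summary}.

For part (2), take $V\in\mathcal G$ close to $1$. Then $V^{-1}L_n$ is hypoelliptic and $V^{-1}L_n-1$ is not. The diffeomorphism $\Xi$ of $\R^n$ that replaces $t$ by $V(x,y)t$ has Jacobian $V$. It therefore transforms $V^{-1}L_n$ into $L_{A'}$, where $A'\circ\Xi=V^{-1}(D\Xi)A(D\Xi)^{\tr}$ has the same rank as $A$. This proves Corollary \ref{cor}.

\end{document}
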